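# A short proof of the Brownian limit for the least common multiple of a random set of integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buraczewski, Iksanov and Marynych proved a Brownian limit theorem for the logarithm of the least common multiple of $m$ random integers from $\{1,\dots,n\}$, drawn with or without replacement. We give a short proof that uses only the estimates of Chebyshev and Mertens and Lyapunov's central limit theorem. It covers every $m\to\infty$ with $m=o(n)$. In particular, the hypothesis $m=O(n/\log n)$ for sampling without replacement is not needed.

## 1. Introduction

Let $U,U_1,U_2,\dots$ be independent and uniform on $[n]=\{1,\dots,n\}$. Let $\pi_1,\dots,\pi_n$ be the distinct values of $U_1,U_2,\dots$ in order of first appearance, so that $\{\pi_1,\dots,\pi_k\}$ is a uniform $k$-element subset of $[n]$. Put
$$
Y_k=\log\operatorname{lcm}(U_1,\dots,U_k),\qquad L_k=\log\operatorname{lcm}(\pi_1,\dots,\pi_k),\qquad Y_0=L_0=0 .
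$$
The letters $p,p',p_i$ denote primes. Define
$$
q_p=\mathbb P(p\mid U)=\frac{\lfloor n/p\rfloor}{n},\qquad c(y)=\sum_{p\le n}\bigl(1-(1-q_p)^y\bigr)\log p .
$$
Given $m=m_n$, define a scale $\sigma>0$ and a clock $y(t)$ by
$$
\begin{array}{lll}
\sigma^2=\tfrac12 m\log^2 m, & y(t)=\lfloor mt\rfloor, & \text{if } m\le\sqrt n,\\[2mm]
\sigma^2=\tfrac12 m(\log n-\log m)(3\log m-\log n),\quad & y(t)=-n\log(1-mt/n),\quad & \text{if } m>\sqrt n .
\end{array}
$$

**Theorem.** *Suppose that $m\to\infty$ and $m=o(n)$ as $n\to\infty$. Then the finite-dimensional distributions of each of the processes*
$$
\text{(a)}\ \ \left(\frac{Y_{\lfloor mt\rfloor}-c(\lfloor mt\rfloor)}{\sigma}\right)_{t\ge0},
\qquad\qquad
\text{(b)}\ \ \left(\frac{L_{\lfloor mt\rfloor}-c(y(t))}{\sigma}\right)_{t\ge0}
$$
*converge to those of standard Brownian motion.*

For each fixed $t$, these expressions are defined once $n$ is large.

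### Previous results

Cilleruelo, Rué, Šarka and Zumalacárregui [5] proved a weak law of large numbers for $L_m$. Bostan, Marynych and Raschel [3] found the limit law of $Y_k-k\log n$ for fixed $k$.

Buraczewski, Iksanov and Marynych [4] proved (a), which is their Theorem 3.6. They proved (b), their Theorem 3.5, under the extra hypothesis $m=O(n/\log n)$. Both are stated there separately for $m\le\sqrt n$ and $m>\sqrt n$, with exactly the centerings and scales above. Theirs is the only earlier proof I know of. All numbering and comparisons refer to the April 2020 arXiv version of [4].

The papers [1, 8, 9] treat different models, in which each integer is retained with a given probability.

### What is new

Two ideas are taken from [4]. One is the coupling of the two samples described above. The other is to discard multiplicities of primes and approximate $Y_k$, up to centering, by $\sum_{i\le k}f(U_i)$, where
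$$
f(u)=\sum_{p\mid u,\ p>m}\log p .
$$
The work lies in three estimates, which occupy Sections 4–7 of [4]. Each gets a different and shorter proof here.

1. **The variance of $f(U)$ (Lemma 2).** Conditioning on $p\mid U$ reduces it to a first-moment estimate. One integral gives both formulas for $\sigma^2$, with an error term. This replaces Section 5 of [4], with its two variance theorems and its fourth-moment expansions.

2. **The approximation (Lemma 3).** By the Efron–Stein inequality, it suffices to see how the error changes when one integer is added. Union bounds and elementary prime sums control this change. This replaces the covariance computations in Lemmas 6.2–6.4 of [4], and needs no case distinction.

3. **Sampling without replacement (Lemma 4).** We count the distinct values at a deterministic time, so no coupon-collector asymptotics are needed. Concavity of $k\mapsto\mathbb E L_k$ then removes the extra hypothesis.

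The prime number theorem is not used, and no result of [4] is assumed.

## 2. Notation and two standard tools

Throughout, $n$ is large, and $\ll$ has the same meaning as $O(\cdot)$. Implied constants may depend only on the fixed times $t$ and $T$. Put
$$
\ell=\log m,\qquad r=\min\{\log m,\ \log(n/m)\}.
$$
In both ranges of $m$,
$$
\sigma^2=m\,(r\ell-r^2/2)\ \ge\ mr\ell/2 .
$$
The hypotheses of the theorem say exactly that $r\to\infty$. Hence
$$
\sqrt{m\ell}=o(\sigma). \tag{1}
$$
All our approximation errors will be $O(\sqrt{m\ell})$ in $L^1$.

**Prime sums.** The estimates of Chebyshev and Mertens [2, Chapter 4] state that, for $x\ge1$,
$$
\psi(x):=\sum_{p^a\le x,\ a\ge1}\log p\ll x,\qquad \sum_{p\le x}\frac{\log p}{p}=\log x+O(1).
$$
In particular, $M:=\sum_{p\le m}(\log p)/p\ll\ell$. We use three immediate consequences:
$$
\sum_{x<p\le z}\frac{\lfloor N/p\rfloor}{N}\log p=\log\frac zx+O(1)\qquad(1\le x\le z\le N), \tag{2}
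$$
$$
\sum_{p>m}\frac{\log p}{p^2}\ll\frac1m,\qquad \sum_{p>m}\frac{\log^2p}{p^2}\ll\frac{\ell}{m}, \tag{3}
$$
$$
\psi^*(x):=\sum_{p^a\le x,\ a\ge2}\log p\ \le\sum_{2\le a\le\log_2x}\psi(x^{1/a})\ll\sqrt x . \tag{4}
$$
In (2), removing the floors costs at most $\psi(N)/N\ll1$. For (3), apply Chebyshev's bound on each interval $(2^im,2^{i+1}m]$ and sum over $i\ge0$.

**A variance bound.** The following is a standard form of the Efron–Stein inequality [6]. We include the usual martingale proof.

**Lemma 1.** *Let $F$ be a symmetric function of $U_1,\dots,U_k$, and let $F'$ be any function of $U_1,\dots,U_{k-1}$. Then*
$$\operatorname{Var}F\le k\,\mathbb E(F-F')^2.$$

*Proof.* The operators $P_i=\mathbb E[\,\cdot\mid U_1,\dots,U_i]-\mathbb E[\,\cdot\mid U_1,\dots,U_{i-1}]$ are mutually orthogonal projections in $L^2$, and $F-\mathbb EF=\sum_{i\le k}P_iF$. Let $F^{(i)}$ be $F'$ evaluated on $U_1,\dots,U_k$ with $U_i$ omitted. By independence, $P_iF^{(i)}=0$. So, by symmetry,
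$$
\operatorname{Var}F=\sum_{i\le k}\|P_i(F-F^{(i)})\|_2^2\le\sum_{i\le k}\|F-F^{(i)}\|_2^2=k\,\mathbb E(F-F')^2. \qquad\blacksquare
$$

## 3. One random integer

Let $g(u)=\sum_{p\mid u,\ p\le m}\log p$, and write $X=f(U)$ and $G=g(U)$. The point is that $X+G$ is almost constant. So the variance of $X$ is essentially $-\operatorname{Cov}(X,G)$, which can be read off from conditional means.

**Lemma 2.** *We have $\|X-\mathbb EX\|_3\ll\ell$ and $\operatorname{Var}X=r\ell-r^2/2+O(\ell)$.*

*Proof.* Put $W=\log n-X-G$, and let $V^2$ be the largest square dividing $U$. Since $U/V^2$ is a squarefree divisor of $U$,
$$0\le W\le\log(n/U)+2\log V.$$
Now $\mathbb E\log^3(n/U)\le\int_0^1\log^3(1/x)\,dx<\infty$ and $\mathbb P(V=v)\le v^{-2}$. Hence $\|W\|_3\ll1$.

Next, sorting triples of primes by their coincidences gives
$$
\mathbb EG^3\le\sum_{p_1,p_2,p_3\le m}\frac{\log p_1\log p_2\log p_3}{\operatorname{lcm}(p_1,p_2,p_3)}\le M^3+3\ell M^2+\ell^2M\ll\ell^3 .
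$$
As $X=\log n-G-W$, the first claim follows. By Cauchy–Schwarz we also get $|\operatorname{Cov}(X,W)|\ll\ell$. Therefore
$$
\operatorname{Var}X=-\operatorname{Cov}(X,G)+O(\ell)=\sum_{p\le m}q_p\log p\,\Bigl(\mathbb EX-\mathbb E\bigl[X\bigm|p\text{ divides }U\bigr]\Bigr)+O(\ell). \tag{5}
$$

By (2), the mean of $f$ on $[N]$ is $\log^+(N/m)+O(1)$ for every integer $N\ge1$, where $\log^+=\max(\log,0)$. Given that a prime $p\le m$ divides $U$, the quotient $U/p$ is uniform on $[\lfloor n/p\rfloor]$, and $f(U)=f(U/p)$. So the difference of means in (5) is
$$
\log\frac nm-\log^+\frac{n}{pm}+O(1)=\min(\log p,\,r)+O(1).
$$
The $O(1)$ terms contribute $O(M)=O(\ell)$ in total. Using (2) once more,
$$
\operatorname{Var}X=\int_0^r\sum_{e^s<p\le m}q_p\log p\;ds+O(\ell)=\int_0^r(\ell-s)\,ds+O(\ell). \qquad\blacksquare
$$

## 4. Approximation by a random walk

Let $S_k=\sum_{i\le k}\bigl(f(U_i)-\mathbb EX\bigr)$.

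**Lemma 3.** *Fix $T>0$. Uniformly for integers $1\le k\le Tm$,*
$$\mathbb E\,|Y_k-c(k)-S_k|\ll\sqrt{m\ell}.$$

*Proof.* The variable $Y_k$ is the sum of $\log p$ over all prime powers $p^a$ that divide at least one of $U_1,\dots,U_k$. Let $Z_k$ be the part with $a=1$, so that $\mathbb EZ_k=c(k)$. By a union bound and (4),
$$
\mathbb E|Y_k-Z_k|\le\sum_{p,\ a\ge2}\min\Bigl(1,\frac k{p^a}\Bigr)\log p=\int_0^1\psi^*(k/s)\,ds\ll\sqrt k. \tag{6}
$$

Put $R_k=Z_k-\sum_{i\le k}f(U_i)$, with $R_0=0$. Then $Z_k-c(k)-S_k=R_k-\mathbb ER_k$, so it remains to show that $\operatorname{Var}R_k\ll m\ell$.

Let $Q=U_1\cdots U_{k-1}$, which is independent of $U_k$. Adding $U_k$ changes $R$ only through new small primes and repeated large primes:
$$
R_k-R_{k-1}=A-B,\qquad A=\sum_{\substack{p\le m\\ p\mid U_k,\ p\nmid Q}}\log p,\qquad B=\sum_{\substack{p>m\\ p\mid U_k,\ p\mid Q}}\log p .
$$
Since $R_k$ is symmetric and $A,B\ge0$, Lemma 1 gives
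$$\operatorname{Var}R_k\le k\,\mathbb EA^2+k\,\mathbb EB^2 .$$

*New small primes.* Given that $p\le m$ divides $U$, any other prime $p'$ divides $U$ with probability at most $1/p'$. So the conditional mean of $G$ is at most $\ell+M$. Also $kq_p(1-q_p)^{k-1}\le1$, because it is a binomial probability. Since $A\le g(U_k)$,
$$
k\,\mathbb EA^2\le k\,\mathbb E[A\,g(U_k)]\le(\ell+M)\sum_{p\le m}kq_p(1-q_p)^{k-1}\log p\le(\ell+M)\,\psi(m)\ll m\ell .
$$

*Repeated large primes.* For $p\ne p'$ we have $\mathbb P(p\mid U_i\text{ and }p'\mid U_j)\le1/(pp')$, whether or not $i=j$. Union bounds give $\mathbb P(p\mid Q)\le k/p$ and $\mathbb P(pp'\mid Q)\le k^2/(pp')$. Expanding $B^2$ and using (3),
$$
k\,\mathbb EB^2\le k^2\sum_{p>m}\frac{\log^2p}{p^2}+k^3\Bigl(\sum_{p>m}\frac{\log p}{p^2}\Bigr)^2\ll\frac{k^2\ell}{m}+\frac{k^3}{m^2}\ll m\ell . \qquad\blacksquare
$$

## 5. Sampling without replacement

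**Lemma 4.** *Fix $t>0$, and put $k=\lfloor mt\rfloor$ and $j=\lfloor y(t)\rfloor$. Then $\mathbb E|Y_j-L_k|\ll\sqrt m$.*

*Proof.* Since $m=o(n)$, we have $j\sim k\sim mt$. Let $D$ be the number of distinct values among $U_1,\dots,U_j$, so that $Y_j=L_D$.

*$D$ is close to $k$.* The number of repeats $j-D$ is a symmetric function of the sample. The last draw increases it by one with probability at most $j/n$, and otherwise leaves it unchanged. So Lemma 1 gives $\operatorname{Var}D\le j^2/n$.

If $m\le\sqrt n$, then $j=k$ and $0\le k-\mathbb ED\le k^2/n$. If $m>\sqrt n$, then
$$\mathbb ED=n\bigl(1-(1-1/n)^j\bigr)=n\bigl(1-e^{-y(t)/n}\bigr)+O(1)=k+O(1).$$
In either case,
$$
\mathbb E|D-k|\le\sqrt{\operatorname{Var}D}+|\mathbb ED-k|\ll m/\sqrt n. \tag{7}
$$

*$L_D$ is close to $L_k$.* Relabelling $[n]$ by a fixed permutation preserves the law of $(U_i)$, leaves $D$ unchanged, and relabels $\pi$. Hence $\pi$ is a uniform permutation independent of $D$.

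Let $h(i)=\mathbb EL_i$. For $0\le i<n$, exchangeability gives
$$
h(i+1)-h(i)=\mathbb E\log\frac{\pi_n}{\gcd\bigl(\pi_n,\operatorname{lcm}(\pi_1,\dots,\pi_i)\bigr)} .
$$
This is nonnegative and nonincreasing in $i$. So $h$ is nondecreasing and concave with $h(0)=0$, which implies
$$|h(i)-h(k)|\le|i-k|\,h(k)/k\qquad(0\le i\le n).$$
The union bound used in (6) gives
$$
h(k)\le\sum_{p^a\le n,\ a\ge 1}\min\Bigl(1,\frac k{p^a}\Bigr)\log p=\int_0^1\psi\bigl(\min(n,k/s)\bigr)\,ds\ll k\log\frac{en}k .
$$
Finally, $L_i$ is nondecreasing in $i$, and the sequence $(L_i)$ is independent of $D$. Conditioning on $D$ and using (7),
$$
\mathbb E|L_D-L_k|=\mathbb E|h(D)-h(k)|\ll\frac m{\sqrt n}\log\frac{en}k\ll\sqrt m .
$$
The last step holds because $\sqrt x\log(e/x)$ is bounded on $(0,1]$. $\blacksquare$

*Remark.* In the range $m=O(n/\log n)$ of [4], the second half of this proof can be skipped. There, (7) and the trivial bound $|L_D-L_k|\le|D-k|\log n$ already give an error $O(\sqrt{m\ell})$, which suffices below.

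## 6. Proof of the theorem

By Lemma 2 and (1),
$$
\frac{m\operatorname{Var}X}{\sigma^2}\to1,\qquad\frac{m\,\mathbb E|X-\mathbb EX|^3}{\sigma^3}\ll\frac{\ell^{3/2}}{\sqrt m}\to0 .
$$
Let $j(t)$ be either $\lfloor mt\rfloor$ or $\lfloor y(t)\rfloor$. In both cases $j(0)=0$ and $j(t)/m\to t$.

Fix $0=t_0<t_1<\dots<t_d$. The increments $(S_{j(t_i)}-S_{j(t_{i-1})})/\sigma$ are independent. By Lyapunov's central limit theorem, they converge in law to centered normal variables with variances $t_i-t_{i-1}$. So $(S_{j(t)}/\sigma)_{t\ge0}$ converges to Brownian motion in finite-dimensional distributions. By Lemma 3 and (1), the same is true of
$$
\left(\frac{Y_{j(t)}-c(j(t))}{\sigma}\right)_{t\ge0}.
$$
The choice $j(t)=\lfloor mt\rfloor$ proves (a).

For (b), take $j=j(t)=\lfloor y(t)\rfloor$. By Lemma 4 and (1), we may replace $Y_j$ by $L_{\lfloor mt\rfloor}$. It remains to replace $c(j)$ by $c(y(t))$. These are equal if $m\le\sqrt n$. Otherwise,
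$$
0\le c(y(t))-c(j)\le c(j+1)-c(j)=\mathbb E(Z_{j+1}-Z_j)\le\log n<2\ell=o(\sigma).
$$
This proves (b). $\blacksquare$
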